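\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,textwidth=15cm,textheight=25cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\m}{^{-1}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{Epimorphisms between generalized Baumslag-Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize, in terms of labelled graphs, the pairs of generalized Baumslag-Solitar groups $G,H$ such that $G$ maps onto $H$. This extends Levitt's determination of the quotients of $BS(m,n)$ to arbitrary $G$. The criterion may be tested algorithmically when $G$ or $H$ is 2-generated or unimodular, and it yields the Baumslag-Solitar quotients of any $G$. We show that there is no algorithm in general, even when the source or the target is fixed.
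\end{abstract}

\section{Introduction and statement of results}

The subject of this paper is the relation ``$H$ is a quotient of $G$'' among generalized Baumslag-Solitar (GBS) groups. Such a group is the fundamental group of a finite graph of infinite cyclic groups. It is encoded by a graph in which each oriented edge $e$ has a nonzero integer label $\lambda_e$ (see Section \ref{prel}). A single loop with labels $m,n$ gives $BS(m,n)=\langle a,t\mid ta^mt\m=a^n\rangle$, and we write $K$ for the Klein bottle group $BS(1,-1)$.

It is known when one Baumslag-Solitar group maps onto another (see \cite{DRT} and Lemma 3.5 of \cite{Le}). Levitt found all GBS quotients of $BS(m,n)$: apart from $\Z$ and $K$, they are the 2-generated GBS groups for which $m$, $n$ and certain products of labels satisfy explicit divisibility relations (Theorem 1.1 of \cite{Le}). He also determined when a 2-generated group represented by a circle or a lollipop maps back onto the smallest Baumslag-Solitar group of which it is a quotient (Theorems 1.2 and 6.6 of \cite{Le}). The proofs depend on the description of 2-generated GBS groups.

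Our first main result allows both groups to be arbitrary. Let $G,H$ be represented by labelled graphs $\Gamma,\Lambda$, with first Betti numbers $\beta(\Gamma),\beta(\Lambda)$. An edge $e$, with opposite edge $\tilde e$, \emph{carries} $k\lambda_e$ to $k\lambda_{\tilde e}$ for each $k\in\Z$, and a path carries an integer by doing this one edge at a time. A \emph{weighted map} is a map $\varphi$ between labelled graphs, together with integers $\omega_v$ attached to the vertices of the source, such that the image of each edge $e=vv'$ carries $\lambda_e\omega_v$ to $\lambda_{\tilde e}\omega_{v'}$. If $W$ is a family of vertices of $\Lambda$, we obtain $\Lambda_W$ by attaching a loop with labels $1,1$ at each member of $W$. We also need the \emph{$p$-plateaus} of \cite{Le2}; these are subgraphs determined by which labels are divisible by a prime $p$.

\begin{thm}[Theorem \ref{crit}]\label{icrit}
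Assume that $\Lambda$ is reduced and $H\ne K$. Then $G$ maps onto $H$ if and only if there exist a family $W$ of $\beta(\Gamma)-\beta(\Lambda)$ vertices of $\Lambda$, and a weighted homotopy equivalence $\varphi:\Gamma\to\Lambda_W$, such that, for all primes $p$, every $p$-plateau of $\Lambda$ contains a vertex of $W$ or a vertex $\varphi(v)$ with $p\nmid\omega_v$.
\end{thm}

Every GBS group has a reduced graph. The group $K$ has two, and it is a quotient of $G$ exactly when the condition holds for one of them. The criterion is effective in many cases.

\begin{thm}[Theorem \ref{dec}]\label{idec}
There is an algorithm deciding whether $G$ maps onto $H$, provided that $\beta(\Gamma)\le1$, or one of $G,H$ is 2-generated, or one of $G,H$ is unimodular.
\end{thm}

It also gives an arithmetic description of the Baumslag-Solitar quotients of any GBS group (Theorem \ref{bsq}). We state it here for the groups considered in Theorem 1.2 of \cite{Le}, which treats the case when $G$ is 2-generated and $(m,n)=(QX,QY)$. The symbol $\wedge$ denotes the gcd.

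\begin{thm}[Corollary \ref{lolli}]\label{ilolli}
Let $G=\langle a,b,t\mid a^Q=b^R,\ tb^Xt\m=b^Y\rangle$, with $QRXY\ne0$. Write $(X,Y)=(\delta x,\delta y)$ with $\delta=X\wedge Y$. A group $BS(m,n)\ne K$ is a quotient of $G$ if and only if $\frac mn=(\frac XY)^{\pm1}$ and $m\wedge n$ divides one of the integers
$$\frac{Q\delta}{Q\wedge R},\qquad \frac{Q\,(R\wedge\delta y^k)}{Rx^k\wedge Qy^k},\qquad \frac{Q\,(R\wedge\delta x^k)}{Ry^k\wedge Qx^k}\qquad(k\ge1).$$
\end{thm}

One would like an effective answer for all pairs $G,H$. Our second main result is that none exists.

\begin{thm}[Theorem \ref{und}, Corollary \ref{fixed}]\label{iund}
There are GBS groups $G_0$ and $H_0$ with the following properties.
\begin{itemize}
\item No algorithm decides whether the group represented by a given labelled graph is a quotient of $G_0$.
\item No algorithm decides whether the group represented by a given labelled graph maps onto $H_0$.
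\end{itemize}
\end{thm}

The isomorphism problem for GBS groups is open in general (see \cite{AC} for a recent account). It was solved by Clay-Forester when $\beta\le1$ \cite{CF}, and by Forester for groups with no integral modulus other than $\pm1$ \cite{Fo}. Theorem \ref{iund} already holds within Forester's class.

Theorem \ref{iund} is proved by encoding Hilbert's tenth problem, as Remeslennikov \cite{Re} did for epimorphisms between nilpotent groups; see \cite{FL,ESW,Ts} for the epimorphism problem in other classes of groups. In our encoding the unknowns are the exponents of the weights $\omega_v$. Multiplication appears because two words can only generate a free group of rank 2 if a $2\times2$ determinant equals $\pm1$.

The proof of Theorem \ref{icrit} builds on Levitt's computation of the rank of a GBS group \cite{Le2}, from which we borrow plateaus and the idea of combining them with folds \cite{St,Du}.

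Section \ref{prel} fixes notation. Theorem \ref{icrit} is proved in Section \ref{epi} and applied to Baumslag-Solitar quotients in Section \ref{bs}. Section \ref{algo} contains the algorithms, and Section \ref{last} the proof of undecidability. The last three sections are independent of each other.

\tableofcontents

\section{Preliminaries}\label{prel}

\subsection{Labelled graphs}

The standard facts recalled here may be found in \cite{Fo} and in Section 2 of \cite{Le}. We denote by $\nu_p$ the $p$-adic valuation.

An oriented edge $e$ of a graph has an origin $o(e)$, a terminal vertex $\tau(e)$, and an opposite edge $\tilde e$. Paths are edge paths, possibly trivial. A path is \emph{immersed} if it has no subpath $e\tilde e$. A \emph{map} between graphs sends vertices to vertices and edges to paths, respecting endpoints and reversal.

A \emph{labelled graph} is a finite connected graph $\Gamma$ with a label $\lambda_e\in\Z\setminus\{0\}$ for each oriented edge. The group $G$ it represents has generators $a_v$ and $t_e$, indexed by vertices and oriented edges, and relations
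$$t_{\tilde e}=t_e\m,\qquad a_{o(e)}^{\lambda_e}=t_e\,a_{\tau(e)}^{\lambda_{\tilde e}}\,t_e\m,\qquad t_e=1\ \text{ for $e$ in a fixed maximal subtree.}$$
It acts without inversions on its Bass-Serre tree $T_G$, with quotient $\Gamma$. The stabilizer of a vertex $x=g\langle a_v\rangle$ has a preferred generator $a_x=ga_vg\m$. The stabilizer of an edge $xy$ above $e$ is generated by $a_x^{\lambda_e}=a_y^{\lambda_{\tilde e}}$. Elements fixing a vertex are \emph{elliptic}, and any two non-trivial elliptic elements have a common non-trivial power.

Throughout, $\Lambda$ is a second labelled graph. It represents a group $H$, with tree $T_H$, and we write $b_w,s_\varepsilon$ for the generators corresponding to $a_v,t_e$.

A labelled graph is \emph{reduced} if only loops carry labels $\pm1$. One may effectively make a graph reduced without changing its group, and the tree then has no proper invariant subtree. The groups $\Z$, $\Z^2$, $K$ are called \emph{elementary}; they are those for which this tree is a point or a line. Up to signs, the reduced graphs representing them are a point for $\Z$, a loop with labels $1,1$ for $\Z^2$, and two graphs for $K$: a loop with labels $1,-1$ and a segment with labels $2,2$.

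For a path $\gamma=e_1\cdots e_q$ we set $t_\gamma=t_{e_1}\cdots t_{e_q}$, and we define its \emph{ratio} as $r(\gamma)=\prod_i\lambda_{\tilde e_i}/\lambda_{e_i}$. The ratios of closed paths are the \emph{moduli}; they form a subgroup of $\Q^*$. The graph and its group are \emph{unimodular} if all moduli are $\pm1$.

Let $p$ be a prime. Following \cite{Le2}, a \emph{$p$-plateau} is a nonempty connected subgraph $P$ such that an oriented edge $e$ with $o(e)\in P$ lies in $P$ exactly when $p\nmid\lambda_e$. If $p$ divides no label, the whole graph is the only $p$-plateau.

\begin{lem}\label{ell}
Let $f:G\to H$ be an epimorphism, with $\Lambda$ reduced. If $H\ne\Z^2,K$, then $f$ sends elliptic elements to elliptic elements. If $H=\Z^2$, this holds after composing $f$ with an automorphism of $H$. If $H=K$, it holds for one of the two reduced graphs representing $K$.
\end{lem}

The non-elementary case is Lemma 3.1 of \cite{Le}.

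\begin{proof}
We may assume that some elliptic element has image $c\ne1$. Then $c$ has a common non-trivial power with each of its conjugates, and with the image of each non-trivial elliptic element. So it suffices to make $c$ elliptic. If it is not, its axis is $H$-invariant, so $H$ is $\Z^2$ or $K$. In $\Z^2$, an automorphism moves $c$ into the vertex group. In $K=\langle x,y\mid yxy\m=x\m\rangle$, the element $c^2=x^iy^{2j}$ has a common non-trivial power with $x^{-i}y^{2j}$, so $j=0$ or $i=0$. Now $x$ is elliptic for the loop, and $y^2$ is elliptic for the segment.
\end{proof}

\subsection{Carrying integers along paths}

\begin{dfn}[carrying]
An edge $e$ \emph{carries $n$ to $n'$} if $n=k\lambda_e$ and $n'=k\lambda_{\tilde e}$ for some $k\in\Z$. A path $\gamma=e_1\cdots e_q$ carries $n$ to $n'$ if there are integers $n=n_0,\dots,n_q=n'$ such that $e_i$ carries $n_{i-1}$ to $n_i$.
\end{dfn}

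This is the usual description of conjugacy between elliptic elements (compare the affine paths of \cite{ACK}). Explicitly, $\gamma$ carries an integer $n$ to $n'$ if and only if
\begin{equation}\label{int}
n'=r(\gamma)\,n\qquad\text{and}\qquad n\,r(e_1\cdots e_{i-1})/\lambda_{e_i}\in\Z\quad\text{for }1\le i\le q.
\end{equation}
This remains true when a subpath $e\tilde e$ is deleted from $\gamma$.

\begin{lem}\label{carry}
\begin{enumerate}
\item If a path $\gamma$ from $v$ to $v'$ carries $n$ to $n'$, then $a_v^n=t_\gamma a_{v'}^{n'}t_\gamma\m$.
\item If $x,y$ are vertices of $T_G$ and $a_x^n=a_y^{n'}$, the projection of the segment $xy$ carries $n$ to $n'$.
\item If $\gamma$ starts in a $p$-plateau $P$ and carries $n$ to $n'$, with $p\nmid n$, then $\gamma$ stays in $P$ and $p\nmid n'$.
\end{enumerate}
\end{lem}

\begin{proof}
Each assertion reduces to the case of one edge $e$ (in 2, because $a_x^n$ fixes the whole segment). Then 1 is the defining relation and 2 is the description of edge stabilizers. In 3, write $n=k\lambda_e$. Since $p\nmid\lambda_e$, the edge lies in $P$, so $p$ divides neither $k$ nor $\lambda_{\tilde e}$.
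\end{proof}

\section{Epimorphisms and weighted maps}\label{epi}

\begin{dfn}[weighted map, full]
A \emph{weighted map} from $\Gamma$ to a labelled graph is a map $\varphi$, together with a \emph{weight} $\omega_v\in\Z$ for each vertex of $\Gamma$, such that $\varphi(e)$ carries $\lambda_e\omega_{o(e)}$ to $\lambda_{\tilde e}\omega_{\tau(e)}$ for every edge $e$.

Given a finite family $W$ of vertices of $\Lambda$ (repetitions are allowed), let $\Lambda_W$ be $\Lambda$ with an \emph{extra loop}, labelled $1,1$, at each member of $W$. A weighted map $\Gamma\to\Lambda_W$ is \emph{full} if, for all primes $p$, every $p$-plateau of $\Lambda$ contains a vertex of $W$ or a vertex $\varphi(v)$ with $p\nmid\omega_v$.
\end{dfn}

We may always assume that the paths $\varphi(e)$ are immersed. If $\gamma$ is a path from $v$ to $v'$ in $\Gamma$, then
\begin{equation}\label{rat}
r(\varphi(\gamma))\,\omega_v=r(\gamma)\,\omega_{v'}.
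\end{equation}
In particular, either all weights vanish or none does.

\begin{thm}\label{crit}
Let $G,H$ be represented by $\Gamma,\Lambda$, with $\Lambda$ reduced. The following are equivalent:
\begin{enumerate}
\item there is an epimorphism $G\to H$ sending elliptic elements to elliptic elements;
\item for some family $W$, there is a full weighted homotopy equivalence $\Gamma\to\Lambda_W$.
\end{enumerate}
If $H\ne K$, they hold if and only if $G$ maps onto $H$.
\end{thm}

The family $W$ necessarily has $\beta(\Gamma)-\beta(\Lambda)$ members. The last assertion follows from Lemma \ref{ell}, which also tells us how to deal with $K$.

\begin{example}
Let $G=BS(m,n)$ and $H=\langle a,b\mid a^Q=b^R\rangle\ne K$, with $|Q|,|R|\ge2$. Both vertices of $\Lambda$ are plateaus, so one must be the image of the vertex of $\Gamma$ and the other must carry the extra loop $\ell$. Say the first is the origin of the edge $\varepsilon$ with label $Q$. Fullness forces the weight $\omega$ to be coprime with $Q$, and it holds for $\omega=1$. The loop of $\Gamma$ is sent to $\varepsilon\ell^{\pm1}\tilde\varepsilon$, which carries $m\omega$ to $n\omega$ exactly when $m=n$ and $Q\mid m$. We recover the condition given by Theorem 1.1 of \cite{Le}.
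\end{example}

\subsection{Constructing epimorphisms}

The following lemma is a slight strengthening of Proposition 3.9 of \cite{Le2}, and it is proved in the same way.

\begin{lem}\label{gen}
Let $H_1\subset H$ be a subgroup containing every $s_\varepsilon$. Suppose that, for all $p$, every $p$-plateau has a vertex $w$ such that $H_1$ contains a power $b_w^n$ with $p\nmid n$. Then $H_1=H$.
\end{lem}

\begin{proof}
Since $\Lambda$ is a plateau, $H_1$ contains a non-trivial elliptic element. So we may write $H_1\cap\langle b_w\rangle=\langle b_w^{n_w}\rangle$ with $n_w\ge1$ for every $w$. Suppose that a prime $p$ divides some $n_w$. For an edge $\varepsilon$ from $w$ to $w'$, the groups $\langle b_w^{\lambda_\varepsilon}\rangle$ and $\langle b_{w'}^{\lambda_{\tilde\varepsilon}}\rangle$ are conjugate by $s_\varepsilon\in H_1$, so $H_1$ meets them in subgroups of the same index. Thus
$$\max\bigl(\nu_p(n_w)-\nu_p(\lambda_\varepsilon),0\bigr)=\max\bigl(\nu_p(n_{w'})-\nu_p(\lambda_{\tilde\varepsilon}),0\bigr).$$
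Consider the subgraph consisting of the vertices where $\nu_p(n_w)$ is maximal, and of the edges between them with both labels coprime with $p$. Let $P$ be a component. If $w\in P$ and $p\nmid\lambda_\varepsilon$, the equation gives $\nu_p(n_{w'})=\nu_p(n_w)+\nu_p(\lambda_{\tilde\varepsilon})$, so $\varepsilon$ lies in $P$ by maximality. Hence $P$ is a $p$-plateau on which $p$ divides every $n_w$, a contradiction.
\end{proof}

\begin{proof}[Proof that 2 implies 1 in Theorem \ref{crit}]
If $\ell$ is an extra loop at $w$, define $s_\ell=b_w$ and $s_{\tilde\ell}=b_w\m$. The relations associated to $\Lambda_W$ then hold in $H$. In particular, $s_\gamma\in H$ is defined for every path $\gamma$ in $\Lambda_W$, and the first assertion of Lemma \ref{carry} applies to it.

Fix a vertex $v_0$ of $\Gamma$. Let $\sigma_v$ be the path from $v_0$ to $v$ in the maximal subtree, and let $u_v=s_{\varphi(\sigma_v)}$. We define
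$$f(a_v)=u_v\,b_{\varphi(v)}^{\omega_v}\,u_v\m,\qquad f(t_e)=u_{o(e)}\,s_{\varphi(e)}\,u_{\tau(e)}\m.$$
By Lemma \ref{carry} this is a homomorphism, and it preserves ellipticity.

If $\gamma$ is a closed path at $v_0$, then $f(t_\gamma)=s_{\varphi(\gamma)}$. As $\varphi$ is onto on fundamental groups, $f(G)$ contains $s_{\gamma'}$ for every closed path $\gamma'$ at $\varphi(v_0)$. It therefore contains every $s_\varepsilon$, and $b_w$ for $w\in W$. It then contains the $u_v$'s, hence the elements $b_{\varphi(v)}^{\omega_v}$. Fullness and Lemma \ref{gen} imply that $f$ is onto.
\end{proof}

\subsection{Folding}

For the converse we must decide where to place the extra loops. They will record the folds at which the Betti number drops.

Let $Y$ be a connected graph on which $H$ acts without inversions, with $Y/H$ finite. Let $\psi:Y\to T_H$ be an equivariant map sending each edge to an edge or a vertex, and let $\bar\psi:Y/H\to\Lambda$ be the induced map. The stabilizer $H_y$ of a vertex $y\in Y$ is generated by $b_{\psi(y)}^{\mu_y}$ for a unique $\mu_y\ge0$. We call $\mu_y$ the \emph{multiplicity} of $y$; it only depends on the orbit of $y$.

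\begin{lem}\label{fold}
There exist a family $W$ and a homotopy equivalence $\theta:Y/H\to\Lambda_W$ such that:
\begin{itemize}
\item[(i)] deleting the extra loops from the images of edges turns $\theta$ into $\bar\psi$;
\item[(ii)] above every $p$-plateau $P$ disjoint from $W$, there is a vertex $y\in Y$ with $p\nmid\mu_y$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that $\psi$ collapses no edge and is locally injective. It is then injective because $T_H$ is a tree, and onto because $\Lambda$ is reduced. All multiplicities are 1, and we take $W$ empty and $\theta=\bar\psi$.

Otherwise we factor $\psi$ through a quotient $Y'$ of $Y$. If some edge $\eta=zz'$ is sent to a vertex, we collapse every edge in its orbit. If there is no such edge, there are distinct oriented edges $\eta=yz$ and $\eta'=yz'$ with the same image, and we fold: we identify $h\eta$ with $h\eta'$ for all $h\in H$. In this case $\eta'$ is not in the orbit of $\tilde\eta$, and no inversion is created, since $H$ has no inversion on $T_H$.

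Either $Y'/H$ has fewer edges than $Y/H$, or the quotient graph is unchanged and the stabilizer of $\eta$ strictly increases within the cyclic stabilizer of $\psi(\eta)$. So the process stops after finitely many steps, and by induction we may assume that $W',\theta'$ have been found for $Y'$. Let $q:Y/H\to Y'/H$ be the quotient map.

The vertex set of $Y'$ is obtained by identifying $hz$ with $hz'$ for all $h$. Stabilizers therefore only change on the orbit of the common image of $z$ and $z'$. The stabilizer of that vertex is $\langle H_z,H_{z'}\rangle$ if $z'\notin Hz$, and $\langle H_z,h\rangle$ if $z'=hz$. There are three cases.

$\bullet$ Suppose $z'\notin Hz$. Then $q$ collapses an edge which is not a loop, or folds two edges with distinct terminal vertices, so it is a homotopy equivalence. We take $W=W'$ and $\theta=\theta'\circ q$. The new multiplicity is $\mu_z\wedge\mu_{z'}$. If $p$ does not divide it, then $p\nmid\mu_z$ or $p\nmid\mu_{z'}$, so (ii) passes from $Y'$ to $Y$.

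$\bullet$ Suppose that we fold $\eta$ with $\eta'=h\eta$. Then $q$ is an isomorphism, and again we take $W=W'$ and $\theta=\theta'\circ q$. The element $h$ fixes $y$ and $\psi(\eta)$, so $h=b_{\psi(y)}^n=b_{\psi(z)}^{n'}$ with $n$ a multiple of $\mu_y$. The new multiplicity is $\mu_z\wedge n'$. Assume that $z$ lies above a $p$-plateau $P$, and that $p$ divides $\mu_z$ but not $n'$. By Assertions 2 and 3 of Lemma \ref{carry}, the vertex $y$ lies above $P$ and $p\nmid n$, so $p\nmid\mu_y$. Thus (ii) passes from $Y'$ to $Y$.

$\bullet$ In the remaining case $q$ collapses a loop $e$, or folds two distinct edges $e,e'$ with the same origin and the same terminal vertex. Let $w$ be the image of $z$ in $\Lambda$. We obtain $W$ by adding $w$ to $W'$, and we call $\ell$ the new extra loop. We let $\theta$ agree with $\theta'\circ q$, except that $\theta(e)=\theta'(q(e))\,\ell$. This is a homotopy equivalence, because the map from $Y/H$ to the wedge $(Y'/H)\vee\ell$ which sends $e$ to $q(e)\ell$ and agrees with $q$ elsewhere is one. Property (i) is clear. A plateau disjoint from $W$ does not contain $w$, so the multiplicities above it are the same in $Y$ and $Y'$. This gives (ii).
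\end{proof}

\begin{proof}[Proof that 1 implies 2 in Theorem \ref{crit}]
Since $f$ preserves ellipticity, there is an $f$-equivariant map $\psi:T_G\to T_H$ sending vertices to vertices and edges to (possibly trivial) segments. For a vertex $x$ above $v\in\Gamma$, define $\omega_v$ by $f(a_x)=b_{\psi(x)}^{\omega_v}$. This does not depend on the choice of $x$. If $xx'$ is an edge above $e$, we apply $f$ to $a_x^{\lambda_e}=a_{x'}^{\lambda_{\tilde e}}$. Lemma \ref{carry} shows that the projection of the segment $\psi(x)\psi(x')$ carries $\lambda_e\omega_{o(e)}$ to $\lambda_{\tilde e}\omega_{\tau(e)}$.

Subdivide $T_G$ so that each edge is sent to an edge or a vertex, and let $Y$ be the quotient by $\ker f$. It is a connected graph with an action of $H$, and $Y/H$ is a subdivision of $\Gamma$. Lemma \ref{fold} provides $W$ and a homotopy equivalence, which we view as a map $\varphi:\Gamma\to\Lambda_W$. An extra loop carries every integer to itself, so $(\varphi,\omega)$ is a weighted map by (i).

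Let $P$ be a $p$-plateau disjoint from $W$, let $y$ be given by (ii), and let $\hat y$ be a preimage in the subdivided tree $T_G$. The stabilizer of $\hat y$ is generated by a power $a_x^k$, with $x$ a vertex of the original tree, lying above some $v\in\Gamma$. The image of $a_x^k$ generates $H_y$, so
$$b_{\psi(\hat y)}^{\pm\mu_y}=f(a_x^k)=b_{\psi(x)}^{k\omega_v}.$$
Assertions 2 and 3 of Lemma \ref{carry} yield $\varphi(v)\in P$ and $p\nmid\omega_v$. So $\varphi$ is full.
\end{proof}

\begin{rem}\label{zero}
Any map is weighted when all weights are 0. It is then full exactly when $W$ meets every plateau. This case accounts for the epimorphisms which factor through the free group $\pi_1(\Gamma)$, in agreement with the formula of \cite{Le2}: the rank of $H$ is $\beta(\Lambda)$ plus the least number of vertices needed to meet every plateau.
\end{rem}

\section{Baumslag-Solitar quotients}\label{bs}

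If $\beta(\Gamma)\ge2$, then $G$ maps onto every 2-generated group. If $\beta(\Gamma)=0$, it maps onto no $BS(m,n)\ne K$ (Lemma 3.6 of \cite{Le}). So we assume $\beta(\Gamma)=1$, with no restriction on the rank of $G$. We orient the embedded circle $C\subset\Gamma$, and we let $\Delta=r(C)$.

A \emph{winding} is a family $\kappa$ of integers $k_e=-k_{\tilde e}$, indexed by the oriented edges of $\Gamma$, whose sum along $C$ is 1. Because of this condition, the equations
\begin{equation}\label{wind}
\lambda_{\tilde e}\,\omega_{\tau(e)}=\Delta^{k_e}\lambda_e\,\omega_{o(e)}
\end{equation}
have a solution in nonzero integers $\omega_v$ with gcd 1, unique up to a global sign. We let $D(\kappa)$ be the gcd of the numbers $\lambda_e\omega_{o(e)}$, over all oriented edges with $k_e\ne0$.

\begin{thm}\label{bsq}
Assume $\beta(\Gamma)=1$. A group $BS(m,n)\ne K$ is a quotient of $G$ if and only if $\frac nm=\Delta^{\pm1}$ and $m\wedge n$ divides $D(\kappa)$ for some winding $\kappa$.
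\end{thm}

\begin{proof}
Let $\Lambda$ be a loop $\varepsilon$ with $\lambda_\varepsilon=m$ and $\lambda_{\tilde\varepsilon}=n$. Write $(m,n)=(dm',dn')$ with $d=m\wedge n$. We first observe that, for $k\ne0$, \emph{the path $\varepsilon^k$ carries $N$ to $N'$ if and only if $N'=(\frac nm)^kN$ and $d$ divides $N$ and $N'$.} These conditions are clearly necessary. If they hold with, say, $k>0$, then $N=d\,m'^{\,k}i$ with $i\in\Z$, and $\varepsilon$ carries $d\,m'^{\,k-j}n'^{\,j}i$ to $d\,m'^{\,k-j-1}n'^{\,j+1}i$ for $0\le j<k$.

Suppose that $\frac nm=\Delta$ (swapping $m$ and $n$ if needed) and $d\mid D(\kappa)$. By the observation, $\varphi(e)=\varepsilon^{k_e}$ defines a weighted homotopy equivalence with weights $\omega_v$. It is full because $\Lambda$ has one vertex and the weights have gcd 1. So $G$ maps onto $BS(m,n)$.

Conversely, let $\varphi$ be provided by Theorem \ref{crit}. The family $W$ is empty, so the weights are nonzero. After swapping $m$ and $n$ if needed, we may assume $\varphi(e)=\varepsilon^{k_e}$ for a winding $\kappa$. Then (\ref{rat}) gives $\frac nm=\Delta$ and (\ref{wind}), and $d$ divides $\lambda_e\omega_{o(e)}$ whenever $k_e\ne0$. Thus $d$ divides $gD(\kappa)$, with $g$ the gcd of the weights. The vertex of $\Lambda$ is a $p$-plateau for every $p$ dividing $d$, so $g\wedge d=1$ by fullness.
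\end{proof}

\begin{cor}\label{lolli}
The Baumslag-Solitar quotients of $\langle a,b,t\mid a^Q=b^R,\ tb^Xt\m=b^Y\rangle$ other than $K$ are those listed in Theorem \ref{ilolli}.
\end{cor}

\begin{proof}
Here $\Gamma$ consists of an edge $vv'$ with labels $Q,R$ and a loop at $v'$, oriented so that $\Delta=y/x$. A winding is determined by its value $k$ on $vv'$. For $k\ge0$ we have $(\omega_v,\omega_{v'})=(Rx^k/g,\,Qy^k/g)$ with $g=Rx^k\wedge Qy^k$. Up to sign, the loop contributes $\delta Qy^k/g$ to the gcd defining $D$, and the edge contributes $QR/g$ if $k\ne0$. This gives the first two expressions. Negative values of $k$ give the third.
\end{proof}

\section{Decidable cases}\label{algo}

\begin{thm}\label{dec}
There is an algorithm which decides whether $G$ maps onto $H$, given labelled graphs $\Gamma,\Lambda$ satisfying one of the following conditions:
\begin{enumerate}
\item $\beta(\Gamma)\le1$;
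\item $G$ or $H$ is 2-generated;
\item $G$ or $H$ is unimodular.
\end{enumerate}
\end{thm}

By Corollary 7.7 of \cite{Le}, this covers all pairs in which one of the groups is residually finite.

The second case follows from the first. Indeed, if $\beta(\Gamma)\ge2$, then $G$ has rank at least 3 by the formula in Remark \ref{zero}, and it maps onto every 2-generated group.

In the other cases we make $\Lambda$ reduced (if $H=K$, we try both graphs). There are finitely many choices for $W$, and Remark \ref{zero} takes care of zero weights. So we fix $W$ and the images $\varphi(v)$ of the vertices, and we have to decide whether there is a full weighted homotopy equivalence with nonzero weights.

\subsection{Betti number at most one}

Let $\mathcal P$ be the set of primes dividing a label of $\Gamma$ or $\Lambda$. By (\ref{rat}), a prime $p\notin\mathcal P$ has the same exponent in all weights, and by (\ref{int}) we may divide it out. Fullness at $p$ is then automatic. We may therefore write $\omega_v=\pm\prod_{p\in\mathcal P}p^{x_{v,p}}$ with unknowns $x_{v,p}\in\N$, and we treat each choice of signs separately. Fullness is a finite Boolean combination of conditions $x_{v,p}=0$.

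The graph $\Lambda_W$ contains at most one circle. Its immersed paths thus consist of finitely many individual paths and finitely many families $\alpha\gamma^k\alpha'$, where $\gamma$ goes once around the circle and $k\ge1$. For each non-oriented edge $e$ of $\Gamma$ we choose, in all possible ways, a path or a family with the required endpoints. A family comes with a new unknown $k_e$.

If $\beta(\Gamma)=0$, then $\varphi$ is automatically a homotopy equivalence. If $\beta(\Gamma)=1$, the condition is that the circle of $\Gamma$ be mapped with degree $\pm1$, and this degree is an affine function of the $k_e$'s.

It remains to express (\ref{int}) for the paths $\varphi(e)$. The equality amounts to a linear equation for each $p\in\mathcal P$, together with a sign condition which only depends on the parity of $k_e$. The valuation of each number required to be an integer is an affine function of $x_{o(e),p}$ and of the number of turns already completed. Hence it suffices to impose non-negativity along $\alpha$, the first turn, the last turn, and $\alpha'$. These are finitely many linear inequalities.

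We are left with finitely many systems of linear equations, inequalities and congruences in integer unknowns, whose solvability is decidable. \qed

\subsection{Unimodular groups}

By (\ref{rat}), a weighted homotopy equivalence with nonzero weights can only exist if $\Gamma$ and $\Lambda_W$ have the same moduli. So we assume that both are unimodular. The ratio of any path is then, up to sign, that of an embedded path.

We first bound the weights. Let $L$ be the product of all labels of $\Gamma$ and $\Lambda$, let $p$ be a prime, and let $c=\nu_p(L)$. Ratios of paths have valuation between $-c$ and $c$. If $\nu_p(\omega_v)>4c$ for one vertex, then $\nu_p(\omega_v)>2c$ for all vertices by (\ref{rat}), and the integers appearing in (\ref{int}) for the paths $\varphi(e)$ are all divisible by $p$. Dividing all weights by $p$ then gives another full weighted map. We may thus assume that all weights divide $L^4$. Fullness only depends on the weights and the images of vertices, so the following lemma completes the proof of Theorem \ref{dec}.

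\begin{lem}
Suppose that $\Lambda_W$ is unimodular. Given vertices $\varphi(v)$ and weights $\omega_v$, one may decide whether they extend to a weighted homotopy equivalence $\Gamma\to\Lambda_W$.
\end{lem}

\begin{proof}
Let $\Omega$ be the set of pairs $(w,n)$ such that, for some oriented edge $e$ of $\Gamma$, some path from $\varphi(o(e))$ to $w$ carries $\lambda_e\omega_{o(e)}$ to $n$. It is finite by unimodularity, and one computes it by crossing one edge at a time. The \emph{type} of a path in $\Lambda_W$ consists of its endpoints and of the partial bijection of $\Omega$ that it defines by carrying. There are finitely many types, and they are compatible with concatenation and reversal. Whether an extension $\varphi$ is weighted only depends on the types of the paths $\varphi(e)$.

Let $V$ be the number of vertices of $\Gamma$. Consider a homotopy equivalence $\psi:\Theta\to\Lambda_W$, with $\Theta$ a finite graph. Call a vertex of $\Theta$ \emph{branching} if it is the origin of three oriented edges whose images are non-trivial and begin with three distinct oriented edges (it has three gates, in the language of train tracks). Call $\psi$ \emph{tight} if it sends edges to immersed paths and at most $V$ vertices are not branching. Computing the Euler characteristic shows that $\Theta$ then has at most $B=3(V+\beta(\Gamma))$ edges.

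We claim that \emph{a tight map $\psi$ which is not an embedding factors as $\psi'\circ q$, where $q$ is a homotopy equivalence sending edges to paths of length at most 3, and $\psi'$ is tight of smaller complexity.} Complexity is the pair consisting of the total length of the images of edges and the number of edges, ordered lexicographically.

If some edge has trivial image, it is not a loop and we collapse it. Suppose there is no such edge. A locally injective homotopy equivalence of graphs is an embedding, so there are oriented edges $e\ne e'$ with the same origin whose images have a non-trivial maximal common initial subpath $\sigma$. We let $q$ identify the corresponding initial segments of $e$ and $e'$. If $e'=\tilde e$, these segments only meet at their origin, because $\psi(e)$ is immersed. If both segments are entire edges, their terminal vertices are distinct, because $\psi$ is a homotopy equivalence. In all cases $q$ is a homotopy equivalence sending edges to paths of length at most 3. A new vertex is needed only when neither segment is an entire edge, and it is branching since $\sigma$ is maximal and $\psi(e),\psi(e')$ are immersed. Branching vertices remain branching under collapses and folds, so $\psi'$ is tight. The claim is proved.

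Define the \emph{profile} of a map $\Theta\to\Lambda_W$ as the graph $\Theta$, with the images of its vertices and the types of the images of its edges. Up to isomorphism, there are finitely many profiles with $\Theta$ connected and at most $B$ edges. The profile of $\psi'\circ q$ may be computed from $q$ and the profile of $\psi'$.

Start with the profiles of the finitely many embeddings which are homotopy equivalences and whose source has at most $B$ edges. Close this set under precomposition by homotopy equivalences, between graphs with at most $B$ edges, sending edges to paths of length at most 3. This is a finite computation. Each profile obtained is that of a homotopy equivalence, and by the claim we obtain the profile of every tight map. A homotopy equivalence $\Gamma\to\Lambda_W$ sending edges to immersed paths is tight, so it suffices to inspect the list.
\end{proof}

\section{Groups with a non-recursive set of quotients}\label{last}

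We fix two multiplicatively independent positive rational numbers $\rho_1,\rho_2$, for instance 2 and 3.

\begin{thm}\label{und}
Let $S\subset\N$ be recursively enumerable. There are labelled graphs $\Gamma_m$ and $\Lambda_n$, computable from $m,n\in\N$, whose groups $G_m$ and $H_n$ satisfy
$$G_m\text{ maps onto }H_n\iff m+n\in S.$$
The underlying graphs do not depend on $m$ and $n$, the graph $\Lambda_n$ has one vertex, and the group of moduli of each graph is $\langle\rho_1,\rho_2\rangle$.
\end{thm}

Choosing $S$ non-recursive, we get:

\begin{cor}\label{fixed}
The set of labelled graphs representing quotients of $G_0$ is not recursive. Neither is the set of labelled graphs representing groups which map onto $H_0$. \qed
\end{cor}

With $\rho_1=\frac23$ and $\rho_2=\frac57$, the only integral modulus is 1, so all these groups belong to the class in which the isomorphism problem was solved in \cite{Fo}.

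\subsection{Determinant systems}

Consider finitely many unknowns $x_v\in\Z^2$. A \emph{term} is an expression $x_{v'}-x_v+\delta$ with $\delta\in\Z^2$. We allow $v=v'$, so constant vectors are terms. A \emph{determinant system} is a finite list of conditions $|\det(A,B)|=1$, where $A$ and $B$ are terms.

\begin{lem}\label{det}
For every recursively enumerable $S\subset\N$, there is a determinant system, with two distinguished unknowns $x_u,x_{u'}$, such that the set of values taken by $x_{u'}-x_u$ on solutions is $\{0\}\times S$.
\end{lem}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, there is a polynomial $\Phi$ with integer coefficients such that $S$ is the set of $z\in\N$ for which $\Phi(z,y_1,\dots,y_k)=0$ has a solution in $\N^k$. Write each variable as a sum of four squares, and introduce a variable for each subexpression. Then $S$ is the set of values of $z_1$ on the solutions $(z_1,\dots,z_s)\in\Z^s$ of a finite system of equations of the forms
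$$z_i=1,\qquad z_i+z_j=z_k,\qquad z_iz_j=z_k.$$

We will use the fact that an integer $c$ vanishes if and only if $|c+1|=|c-1|=1$. Given a primitive vector $\delta$, choose $\delta'$ with $\det(\delta',\delta)=1$. For any term $A$, the two conditions $|\det(A\pm\delta',\delta)|=1$ together mean that $A\in\Z\delta$. So conditions of this form are available.

We take unknowns $x_{ij}$ for $0\le i,j\le s$, and we require
$$x_{ij}-x_{i0}\in\Z(0,1),\qquad x_{ij}-x_{0j}\in\Z(1,0),\qquad x_{ii}-x_{00}\in\Z(1,1).$$
These conditions hold if and only if there are integers $z_0=0,z_1,\dots,z_s$ with $x_{ij}-x_{00}=(z_i,z_j)$ for all $i,j$.

The equation $z_i=1$ now reads $x_{i0}-x_{00}-(1,0)\in\Z(0,1)$, and $z_i+z_j=z_k$ reads $x_{ij}-x_{k0}\in\Z(1,-1)$. Finally,
$$\det\bigl(x_{ik}-x_{00}\pm(0,1),\ x_{0j}-x_{00}+(1,0)\bigr)=z_iz_j-z_k\mp1,$$
so $z_iz_j=z_k$ holds if and only if both of these determinants have absolute value 1. We take $x_u=x_{00}$ and $x_{u'}=x_{01}$.
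\end{proof}

\subsection{From determinant systems to labelled graphs}

Fix a system as in Lemma \ref{det}, with conditions $|\det(A_i,B_i)|=1$ for $1\le i\le N$. Define an injective homomorphism $\rho:\Z^2\to\Q^*$ by $\rho(i,j)=\rho_1^i\rho_2^j$. Let $\mathcal D$ be the set of primes occurring in $\rho_1$ or $\rho_2$, and choose distinct primes $p_0,\dots,p_{N+1}$ outside $\mathcal D$.

We say that an oriented edge $e$ has \emph{colour} $i$ and \emph{vector} $\delta\in\Z^2$ if
$$\lambda_e=p_i\,q,\qquad\lambda_{\tilde e}=p_i\,q',\qquad\text{where $\rho(\delta)=q'/q$ in lowest terms.}$$
Its ratio is $\rho(\delta)$.

The graph $\Lambda_n$ has one vertex and the following loops:
\begin{itemize}
\item for $0\le i\le N$, two loops of colour $i$, with vectors $(1,0)$ and $(0,1)$;
\item one loop of colour $N+1$, with vector $(1,n)$.
\end{itemize}

The graph $\Gamma_m$ has a vertex $v$ for each unknown $x_v$. We describe an edge from $v$ to $v'$ with vector $\delta$ by the term $x_{v'}-x_v+\delta$. The edges are:
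\begin{itemize}
\item in colour 0, two loops at $u$ with vectors $(1,0)$ and $(0,1)$, and an edge $e_v$ with term $x_v-x_u$ for each $v\ne u$;
\item in colour $i$, for $1\le i\le N$, two edges with terms $A_i$ and $B_i$;
\item in colour $N+1$, one edge with term $x_{u'}-x_u+(1,-m)$.
\end{itemize}

The edges $e_v$ form a maximal subtree of $\Gamma_m$, so both graphs have first Betti number $2N+3$. The graph $\Lambda_n$ is reduced, and $H_n$ is not elementary.

\begin{proof}[Proof of Theorem \ref{und}]
Only the equivalence requires proof. By Theorem \ref{crit}, $G_m$ maps onto $H_n$ if and only if there is a full weighted homotopy equivalence $\varphi:\Gamma_m\to\Lambda_n$.

The fundamental group of the graph $\Lambda_n$ is a free product $F_0*\dots*F_{N+1}$, where $F_i$ is freely generated by the loops of colour $i$. For a path $\gamma$ in $\Lambda_n$, define $d(\gamma)\in\Z^2$ by $r(\gamma)=\rho(d(\gamma))$. The homomorphism $d$ identifies the abelianization of $F_i$ with $\Z^2$ if $i\le N$, and with $\Z(1,n)$ if $i=N+1$.

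$\bullet$ Suppose that $\varphi$ exists. The union of the loops of colour different from $j$ is a $p_j$-plateau, so some weight is not divisible by $p_j$. In particular the weights are nonzero. All ratios belong to $\rho(\Z^2)$, so (\ref{rat}) allows us to define $x_v\in\Z^2$ by $\omega_v=\omega_u\,\rho(x_v)$. It follows that no weight is divisible by any $p_j$. It also follows from (\ref{rat}) that, for an edge $e$ from $v$ to $v'$ with vector $\delta$,
\begin{equation}\label{val}
d(\varphi(e))=x_{v'}-x_v+\delta.
\end{equation}

Let $e$ have colour $i$, and let $j\ne i$. The prime $p_j$ does not divide $\lambda_e\omega_{o(e)}$, so $\varphi(e)$ crosses no loop of colour $j$ by the third assertion of Lemma \ref{carry}. Thus $\varphi(e)\in F_i$.

Now compose the isomorphism induced by $\varphi$ with the projection onto $F_i$ which kills the other factors. The image of any closed path is a product of elements $\varphi(e)^{\pm1}$ with $e$ of colour $i$, so these elements generate $F_i$. For $1\le i\le N$, we deduce from (\ref{val}) that the values of $A_i$ and $B_i$ generate $\Z^2$. Hence $(x_v)$ solves the determinant system, and $x_{u'}-x_u=(0,z)$ with $z\in S$. For $i=N+1$ we get $(1,z-m)=\pm(1,n)$. Therefore $m+n=z\in S$.

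$\bullet$ Conversely, suppose $m+n\in S$, and choose a solution $(x_v)$ with $x_{u'}-x_u=(0,m+n)$. We define $\varphi$ so that it preserves colours and satisfies (\ref{val}). The two loops of colour 0 are sent to the corresponding loops of $\Lambda_n$, and $e_v$ is sent to any path in $F_0$ on which $d$ takes the value $x_v-x_u$. For $i\ge1$, the values of the terms of the edges of colour $i$ form a basis of $d(F_i)$. Since elementary matrices lift to automorphisms of $F_i$, this basis lifts to a free basis of $F_i$, to which we send these edges.

The image of $\pi_1(\Gamma_m,u)$ contains $F_0$, hence all elements $\varphi(e_v)$, hence $\varphi(e)$ for every edge $e$. So $\varphi$ induces an epimorphism between free groups of the same finite rank, and it is a homotopy equivalence.

Let $\omega_v=M\rho(x_v)$, where $M$ is a power of the product of the primes in $\mathcal D$. By (\ref{val}), the equality in (\ref{int}) holds for the path $\varphi(e)$ and the numbers $\lambda_e\omega_{o(e)}$, $\lambda_{\tilde e}\omega_{\tau(e)}$. If $e$ has colour $i$, the factor $p_i$ of $\lambda_e$ cancels that of the label in the denominator, so each number which (\ref{int}) requires to be an integer is $M$ times a fixed rational number involving only primes of $\mathcal D$. Choosing $M$ large enough makes these finitely many numbers, and the weights, integral. We have a weighted map.

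It remains to check fullness. If $p\in\mathcal D$, some loop of colour 0 has exactly one label divisible by $p$, so $\Lambda_n$ has no $p$-plateau. If $p\notin\mathcal D$, no weight is divisible by $p$, and every $p$-plateau contains the unique vertex of $\Lambda_n$. So $\varphi$ is full, and $G_m$ maps onto $H_n$.
\end{proof}

\begin{rem}
The existence of an epimorphism is thus decidable when the group of moduli is finite, and undecidable when it is free abelian of rank 2. We do not know what happens in rank 1 outside of the cases covered by Theorem \ref{dec}, nor what the smallest Betti number is for which the problem is undecidable.
\end{rem}

\end{document}
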